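\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\newcommand\Arg{{\rm Arg}\,}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{\bf Surjective symbols of compact composition operators and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We give a short proof of a theorem of Lef\`evre, Li, Queff\'elec and
Rodr{\'\i}guez-Piazza: for each Orlicz function $\Psi$, some $4$-valent map of the unit disk onto itself induces
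a composition operator which is compact on $H^\Psi$ and belongs to every Schatten class $S_p (H^2)$, $p > 0$.
The tools are the Riemann mapping theorem and the mean value property of harmonic functions. We then lower
the valence to $2$, which is optimal, and we also shorten the construction of slow Blaschke products due to
the same authors.}

\section{Introduction}

A composition operator can be very small although its symbol omits no point of the disk. B.~MacCluer and
J.~Shapiro (\cite{MS}, Example~3.12) found a surjective symbol $\phi$ for which $C_\phi$ is compact on $H^2$.
P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza (\cite{LLQR}, Theorem~4.1) showed that one may
require compactness on any given Hardy-Orlicz space, together with membership in all the Schatten classes of
$H^2$. Their construction was later simplified by the last three of them (\cite{LQR-surj}, \S~3.2). Both proofs
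estimate the distribution of the boundary values of a conformal map, and then reach the operator through the
theory of Carleson measures.
\smallskip

In Section~\ref{four}, we prove this theorem, in full, without either step. We keep the domain used in
\cite{LQR-surj}, and observe that the inequality which defines it already provides a harmonic majorant for
$G (|\phi|)$, where $G$ grows as fast as we wish. It follows that the powers $\phi^n$ have very small norms, and
it only remains to sum the Taylor series.
\smallskip

The other two sections are complements, and are not needed for that proof. In Section~\ref{two}, a change of
domain brings the valence down from $4$, the value in the papers just quoted, to the least possible value $2$.
In Section~\ref{slow}, we obtain in a few lines the other existence theorem of \cite{LLQR}, on slow Blaschke
products. The results of \cite{LLQR} on closed ranges and on the Luecking-Zhu criterion are independent of these
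constructions, and are not considered here.

\section{Notation}

We write $\D$ for the open unit disk, $\T$ for the unit circle, $m$ for the normalized Lebesgue measure on $\T$,
and $f^\ast$ for the radial limit of $f \in H^1$. A \emph{symbol} is an analytic map $\phi \colon \D \to \D$, and
$C_\phi f = f \circ \phi$. As in \cite{LLQR} and \cite{LQR-surj}, $\phi$ is \emph{$s$-valent} if it takes no value
more than $s$ times.

By an Orlicz function we mean a convex, non-decreasing, unbounded function
$\Psi \colon [0, \infty) \to [0, \infty)$ vanishing at $0$; such a function is continuous. The Banach space
$H^\Psi$ consists of the $f \in H^1$ for which
\begin{displaymath}
\| f \|_\Psi = \inf \Big\{ C > 0 \,;\ \int_\T \Psi (|f^\ast| / C) \, dm \leq 1 \Big\}
\end{displaymath}
is finite; $\Psi (x) = x^2$ gives $H^2$. If $\Psi (c) > 1$, Jensen's inequality shows that
$\| f \|_1 \leq c \, \| f \|_\Psi$. Hence convergence in $H^\Psi$ implies pointwise convergence in $\D$, and the
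Taylor coefficients of $f$ satisfy:
\begin{equation}\label{coeff}
|\widehat f (k)| \leq c \, \| f \|_\Psi \,, \qquad k \geq 0 \,.
\end{equation}

The approximation number $a_n (T)$ of an operator $T$ is its distance to the operators of rank $< n$. If
$a_n (T) \to 0$, then $T$ is compact. An operator $T$ on $H^2$ is in $S_p (H^2)$ when
$\sum_n a_n (T)^p < \infty$.

\section{Surjective symbols with small powers}\label{four}

The following statement is Theorem~4.1 of \cite{LLQR}.

\begin{theorem}\label{main}
Let $\Psi$ be an Orlicz function. There is a surjective, $4$-valent symbol $\phi$ such that $C_\phi$ is compact
on $H^\Psi$ and belongs to $S_p (H^2)$ for every $p > 0$.
\end{theorem}

The scheme for getting surjectivity is that of \cite{MS}: map $\D$ conformally onto a bent half-strip, take an
exponential, and recover the missing value $0$ with a Blaschke product of degree $2$. In \cite{LLQR}, barriers
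with small holes are inserted inductively in the half-strip, and their effect is controlled by harmonic measure;
the conclusion comes from the compactness criterion of \cite{Memoir} and from Luecking's theorem
\cite{Luecking}. In \cite{LQR-surj}, the barriers are replaced by a sufficiently steep bending, whose effect is
controlled by applying Kolmogorov's weak type inequality to an auxiliary function. The conclusion on $H^2$ then
comes from \cite{LQR-approx}, Theorem~5.1, which rests on Carleson's embedding theorem.

We shall use the steep bending too, but none of these results. To pass to the operator we use the norms of
the powers of the symbol, a classical device, familiar from the Hilbert-Schmidt criterion of J.~Shapiro and
P.~Taylor \cite{ST}.

\begin{lemma}\label{majorant}
Let $G \colon [0, 1) \to [0, \infty)$ be continuous and non-decreasing. There are a surjective, $4$-valent symbol
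$\phi$ and a constant $K \geq 1$ such that:
\begin{equation}\label{means}
\int_\T G \big( |\phi (r \xi)| \big) \, dm (\xi) \leq K \,, \qquad 0 < r < 1 \,.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The open set
\begin{displaymath}
\Omega = \{ x + i y \,;\ x > 0 \ \text{ and } \ G (\e^{-x}) < y < G (\e^{-x}) + 4 \pi \}
\end{displaymath}
is homeomorphic to a half-strip, by $x + iy \mapsto x + i \big( y - G (\e^{-x}) \big)$. It is thus simply
connected, and there is a conformal map $g$ from $\D$ onto $\Omega$. The vertical sections of $\Omega$ are open
intervals of length $4 \pi$, so $\e^{-g}$ maps $\D$ onto $\D \setminus \{0\}$ and takes each value at most twice.
Set:
\begin{displaymath}
\phi = B \circ \e^{-g} \,, \qquad \text{where} \quad B (w) = w \, \frac{2w - 1}{2 - w} \,\cdot
\end{displaymath}
The Blaschke product $B$ is a $2$-valent map of $\D$ onto $\D$, and $B (\D \setminus \{0\}) = \D$ because
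$B (1/2) = B (0)$. Hence $\phi$ is surjective and $4$-valent. Since $|B (w)| \leq |w|$ and $g (\D) = \Omega$, we
have:
\begin{equation}\label{key}
G (|\phi|) \leq G (\e^{- \Re g}) < \Im g \,.
\end{equation}
The mean of the harmonic function $\Im g$ on the circle $|z| = r$ is $\Im g (0)$, so \eqref{means} holds with
$K = 1 + \Im g (0)$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} Put $\Phi (x) = \Psi (x) + x^2$ and $M_k = \e^{\sqrt k}$. The series
$\sum M_k t^k$ has radius of convergence $1$, so we may apply Lemma~\ref{majorant} to:
\begin{displaymath}
G (t) = \Phi \Big( \sum_{k \geq 0} M_k t^k \Big) \,.
\end{displaymath}
Fix $k$. As $\Phi (M_k t^k) \leq G (t)$, letting $r \to 1$ in \eqref{means} gives, by Fatou's lemma:
\begin{displaymath}
\int_\T \Phi \big( M_k |\phi^\ast|^k \big) \, dm \leq K \,.
\end{displaymath}
By convexity, $\Phi (x / K) \leq \Phi (x) / K$. Therefore, if $X$ is either $H^\Psi$ or $H^2$:
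\begin{equation}\label{powers}
\| \phi^k \|_X \leq \| \phi^k \|_\Phi \leq K / M_k \,.
\end{equation}

By \eqref{coeff} and \eqref{powers}, for $f \in X$, the pointwise expansion
$f \circ \phi = \sum_{k \geq 0} \widehat f (k) \, \phi^k$ converges absolutely in $X$. Its first $n$ terms define
an operator of rank at most $n$, whence, with $c$ depending only on $X$:
\begin{equation}\label{tail}
a_{n + 1} (C_\phi \colon X \to X) \leq c \, K \sum_{k \geq n} \frac{1}{M_k} \,\cdot
\end{equation}
The last sum is at most $\e^{- \sqrt n / 2} \sum_{k \geq 0} \e^{- \sqrt k / 2}$. It tends to $0$, so $C_\phi$ is
compact on $H^\Psi$; and it is $p$-summable in $n$ for every $p > 0$, so $C_\phi \in S_p (H^2)$. \qed
\medskip

\noindent{\bf Remark 1.} The proof of \eqref{tail} is valid for all positive numbers $M_k$ with
$M_k^{1/k} \to 1$ and $\sum 1 / M_k < \infty$. Given a positive sequence $\eps_n \to 0$, we may take
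$M_k = (k + 1)^2 \max_{1 \leq j \leq k + 1} \e^{j \eps_j}$, and we get:
\begin{displaymath}
a_n (C_\phi \colon X \to X) \leq 2 c \, K \, \e^{- n \eps_n} \,, \qquad n \geq 1 \,.
\end{displaymath}
For $X = H^2$, this is \cite{LQR-surj}, Theorem~3.2 (see also \cite{LQR-approx}, \S~5); here the same symbol
gives this estimate on $H^\Psi$ as well.
\medskip

\noindent{\bf Remark 2.} The level set estimate on which the earlier proofs are built (\cite{LQR-surj},
Theorem~3.1) also follows from Lemma~\ref{majorant}. Let $\delta \colon (0, 1) \to (0, 1)$ be non-decreasing.
Choose $G$, piecewise affine for instance, with $G (1 - h) \geq 1 / \big( h \, \delta (h) \big)$ for $0 < h < 1$.
By \eqref{means} and Fatou's lemma, $G (1 - h) \, m (|\phi^\ast| \geq 1 - h) \leq K$, so that
$m (|\phi^\ast| \geq 1 - h) \leq \delta (h)$ for $h < 1 / K$.

\section{A two-valent symbol}\label{two}

As noted in \cite{LQR-surj}, the symbol of Theorem~\ref{main} cannot be injective, since automorphisms of $\D$
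induce invertible operators. This is the only restriction on the valence.

\begin{theorem}\label{two-valent}
In Lemma~\ref{majorant}, and hence in Theorem~\ref{main} and in the two remarks above, $\phi$ can be chosen
$2$-valent, with $\phi (0) = 0$.
\end{theorem}

We square a conformal map onto the disk slit along a spiral. The argument measured from the tip of the spiral
plays the part of $\Im g$ in \eqref{key}.
\medskip

\noindent{\bf Proof.} Let $\theta (t) = \max \{ G (t) - G (1/2), 0 \}$, which vanishes on $[0, 1/2]$. The map
$\tau (\zeta) = \zeta \, \e^{i \theta (|\zeta|)}$ is an odd homeomorphism of $\D$ which preserves the modulus.
Hence
\begin{displaymath}
U = \tau \big( \D \setminus [1/2, 1) \big)
\end{displaymath}
is a simply connected domain containing $0$, and $U \cup (- U) = \D$. Let $\psi$ map $\D$ conformally onto $U$,
with $\psi (0) = 0$. Then $\phi = \psi^2$ is surjective and $2$-valent.

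For $w \in U$, put $\zeta = \tau^{-1} (w)$. We have $1 - 2 \zeta \notin (- \infty, 0]$, and we define a continuous
function $q$ on $U$ by:
\begin{displaymath}
1 - 2 w = \e^{i \theta (|w|)} \, (1 - 2 \zeta) \, q (w) \,.
\end{displaymath}
If $|w| \leq 1/2$, then $q (w) = 1$. If $|w| > 1/2$, then $q (w) = (2 - 1/w) / (2 - 1/\zeta)$ is a quotient of two
numbers with positive real parts. Thus $q$ also omits $(- \infty, 0]$. With $\Arg$ denoting the principal
argument,
\begin{displaymath}
v (w) = \theta (|w|) + \Arg (1 - 2 \zeta) + \Arg q (w) + 2 \pi
\end{displaymath}
is therefore a continuous argument of $1 - 2w$ on $U$, and so it is harmonic. Moreover, $v (w) > \theta (|w|)$ and
$v (0) = 2 \pi$. It follows that:
\begin{displaymath}
G (|\phi|) \leq G (|\psi|) \leq G (1/2) + v \circ \psi \,,
\end{displaymath}
and the mean value property gives \eqref{means} with $K = G (1/2) + 2 \pi$. \qed

\section{Blaschke products with slowly growing modulus}\label{slow}

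A Blaschke product without angular derivative is given in \cite{Shapiro}, \S~10.2. The next result, which is
Theorem~3.1 of \cite{LLQR}, extends that example to every rate of growth.

\begin{theorem}
If $\delta \colon (0, 1] \to (0, 1/2]$ tends to $0$ at $0$, some Blaschke product $B$ satisfies
$|B (z)| \leq 1 - \delta (1 - |z|)$ throughout $\D$.
\end{theorem}

As in \cite{LLQR}, we multiply finite products whose zeros are equally spaced on circles. But we fix the value of
each factor at $0$ first, and its degree afterwards, and then no estimate of these factors is required.
\medskip

\noindent{\bf Proof.} The sets
\begin{displaymath}
E_n = \{ z \in \D \,;\ 2^{- n - 1} < \delta (1 - |z|) \leq 2^{- n} \} \,, \qquad n \geq 1 \,,
\end{displaymath}
cover $\D$, and each of them is relatively compact in $\D$. Let $\alpha_n = 1 - 2^{1 - n}$. Since $z^p \to 0$
uniformly on $E_n$ as $p \to \infty$, and $0 \leq \alpha_n < 1 - 2^{- n}$, there is an integer $p_n \geq 1$ such
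that the finite Blaschke product
\begin{displaymath}
B_n (z) = \frac{\alpha_n - z^{p_n}}{1 - \alpha_n z^{p_n}}
\end{displaymath}
satisfies $|B_n| \leq 1 - 2^{- n}$ on $E_n$. For $n \geq 2$, we have $B_n (0) = \alpha_n > 0$ and:
\begin{displaymath}
\sum_{B_n (z) = 0} (1 - |z|) \leq \sum_{B_n (z) = 0} \log \frac{1}{|z|} = \log \frac{1}{\alpha_n} \,,
\end{displaymath}
which is summable in $n$. So $B = \prod_{n \geq 1} B_n$ is a convergent Blaschke product. For $z \in E_n$, we get
$|B (z)| \leq |B_n (z)| \leq 1 - 2^{- n} \leq 1 - \delta (1 - |z|)$. \qed

\begin{thebibliography}{9}

\bibitem{Memoir} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza,
\emph{Composition operators on Hardy-Orlicz spaces}, Mem. Amer. Math. Soc. 207 (2010), no.~974.

\bibitem{LLQR} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza,
\emph{Some revisited results about composition operators on Hardy spaces}, arXiv:1001.3328 (2010).

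\bibitem{LQR-approx} D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza,
\emph{On approximation numbers of composition operators}, arXiv:1104.4451 (2011).

\bibitem{LQR-surj} D.~Li, H.~Queff\'elec and L.~Rodr{\'\i}guez-Piazza,
\emph{Composition operators with surjective symbol and small approximation numbers}, arXiv:1811.05174 (2018).

\bibitem{Luecking} D.~H.~Luecking, \emph{Trace ideal criteria for Toeplitz operators},
J. Funct. Anal. 73 (1987), 345--368.

\bibitem{MS} B.~D.~MacCluer and J.~H.~Shapiro, \emph{Angular derivatives and compact composition operators on
the Hardy and Bergman spaces}, Canad. J. Math. 38 (1986), 878--906.

\bibitem{Shapiro} J.~H.~Shapiro, \emph{Composition Operators and Classical Function Theory},
Universitext, Springer, New York, 1993.

\bibitem{ST} J.~H.~Shapiro and P.~D.~Taylor, \emph{Compact, nuclear, and Hilbert-Schmidt composition operators
on $H^2$}, Indiana Univ. Math. J. 23 (1973/74), 471--496.

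\end{thebibliography}

\end{document}
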